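\documentclass{amsart}

\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\size}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Sign patterns in sum-product estimates for quaternions and matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two real numbers of the same sign differ by at most the larger of their absolute values. We use this fact, in place of kissing numbers, to give a short proof of the estimate
$$\max(\size{\A+\A},\size{\A\A})\gg\dfrac{\size{\A}^{4/3}}{\lceil\log\size{\A}\rceil^{1/3}}$$
of Solymosi and Wong for quaternions and well-conditioned matrices. The proof also weakens their hypothesis on block matrices to $\det(A-B)\neq0$ for distinct $A,B\in\A$.
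\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sign patterns}
Throughout, the norm of a $k$ by $k$ matrix is $\norm{U}=\max_{i,j}|U_{ij}|$, so that $\norm{UV}\leq k\norm{U}\norm{V}$. The \emph{sign pattern} $\sigma(U)$ of a real matrix $U$ is the set of positions of its negative entries. There are $2^{k^2}$ sign patterns. If $u,v$ are both negative or both non-negative, then $|u-v|\leq\max(|u|,|v|)$. Applying this to each entry gives
\begin{equation}\label{sign}
\sigma(U)=\sigma(V)\quad\Longrightarrow\quad\norm{U-V}\leq\max(\norm{U},\norm{V}).
\end{equation}
This observation is familiar from the proof of the Besicovitch covering theorem for cubes, see \cite[Chapter I]{GUZ}. We apply it to the sum-product problem.

\subsection{Sum-product problems}
For a finite subset $\A$ of a ring, let $\A+\A$ and $\A\A$ be the sets of all sums $A+B$ and all products $AB$ with $A,B\in\A$. The sum-product problem, which goes back to Erd\H{o}s and Szemer\'edi \cite{ERDSZE}, asks for lower bounds on $\max(\size{\A+\A},\size{\A\A})$. We write $\gg$ for an inequality up to a positive constant factor, with subscripts for any parameters on which the factor depends. Logarithms are natural.

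Solymosi \cite{SOL} obtained the exponent $4/3$, up to a logarithmic factor, for real numbers, and Konyagin and Rudnev \cite{KONRUD} did the same for complex numbers. For quaternions, an earlier bound of Chang \cite{CHA1} was improved as follows.

\begin{theorem}[Solymosi and Wong \cite{SOLWON}]\label{thmquaternion}
Every finite set $\A$ of at least two quaternions satisfies
$$\max(\size{\A+\A},\size{\A\A})\gg\dfrac{\size{\A}^{4/3}}{\lceil\log\size{\A}\rceil^{1/3}}.$$
\end{theorem}

Basit and Lund \cite{BASLUN} later raised this exponent slightly, by a longer argument which also uses an incidence theorem.

Matrix rings have zero divisors, and some hypothesis on $\A$ is needed. Chang \cite{CHA2} and Tao \cite{TAO2} obtained sum-product estimates under the condition
\begin{equation}\label{differences}
\det(A-B)\neq0\quad\text{whenever $A,B\in\A$ and $A\neq B$.}
\end{equation}
For well-conditioned matrices satisfying (\ref{differences}), Solymosi and Vu \cite{SOLVU} reached the exponent $5/4$. The main theorem of Solymosi and Wong \cite[Theorem 4]{SOLWON} gives $4/3$ for well-conditioned matrices under the stronger condition
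\begin{equation}\label{block}
\det\begin{pmatrix}A&C\\B&D\end{pmatrix}\neq0\quad\text{whenever $A,B,C,D\in\A$ and $AB^{-1}\neq CD^{-1}$.}
\end{equation}
They suggest in their closing remarks that (\ref{differences}) might suffice. We give a simpler proof of their theorem, which shows that it does.

\begin{theorem}\label{thmmatrix}
Let $\A$ be a finite set of at least two invertible complex $k$ by $k$ matrices, with $\norm{A}\norm{A^{-1}}\leq M$ for all $A\in\A$. If $\A$ satisfies \textup{(\ref{differences})}, then
$$\max(\size{\A+\A},\size{\A\A})\gg_{k,M}\dfrac{\size{\A}^{4/3}}{\lceil\log\size{\A}\rceil^{1/3}}.$$
\end{theorem}

\begin{remark}
Theorem \ref{thmmatrix} contains \cite[Theorem 4]{SOLWON}. Indeed, for $D=B$ the determinant in (\ref{block}) equals $\det(A-C)\det(B)$, so (\ref{block}) implies (\ref{differences}). Moreover, condition numbers are measured in \cite{SOLWON} with the operator $1$-norm, which is at least our norm, so the same $M$ can be used.

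Condition (\ref{differences}) is strictly weaker. It holds, with $M=2$, for the matrices $A_i=\diag(i,i+1)$, $1\leq i\leq n$. If $n\geq4$, then (\ref{block}) fails for $(A,B,C,D)=(A_2,A_1,A_4,A_2)$.
\end{remark}

The argument of \cite{SOL} rests on the fact that, for positive reals, the mediant $(a+c)/(b+d)$ lies between $a/b$ and $c/d$. If these are consecutive in a given set of ratios, then the quadruple $(a,b,c,d)$ can be recovered from the two sums. Konyagin and Rudnev replace consecutive ratios by the edges of a minimum spanning tree. Solymosi and Wong, drawing on \cite{SOL2}, pair each ratio with its nearest neighbour and place the mediants in a ball about that ratio. They then bound the overlap of these balls by constructing a kissing configuration and applying theorems of Musin and Hadwiger.

We keep the mediants and the nearest neighbours, and return to a direct injection: the quadruple can be recovered from the two sums and one sign pattern. By (\ref{sign}), this needs neither a packing construction nor a kissing number. Two further changes shorten the proof. First, we scale matrices by their norms rather than by roots of their determinants. The mediant is then shown to exist, and is located, by a single triangle inequality, where \cite{SOLWON} uses bounds for matrices of determinant one, uniform continuity of the determinant and a Neumann series. Second, an identity of Tao \cite{TAO1} removes the case distinction between left and right ratios, and ranking the ratios by multiplicity, as Li and Shen \cite{LISHE} do, replaces the dyadic decomposition. The only result used without proof is the Cauchy--Schwarz inequality.

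Section \ref{sectionreal} gives the argument for real matrices. Both theorems follow from it in Section \ref{sectiongeneral}.

\section{Real matrices}\label{sectionreal}
Let $\A$ be a non-empty finite set of invertible real $k$ by $k$ matrices which satisfies (\ref{differences}), with $\norm{A}\norm{A^{-1}}\leq M$ for all $A\in\A$. Our goal is
\begin{equation}\label{goal}
\size{\A+\A}^2\size{\A\A}\gg_{k,M}\dfrac{\size{\A}^4}{1+2\log\size{\A}}.
\end{equation}

Write $\tilde A=A/\norm{A}$. Then $\norm{\tilde A^{-1}}\leq M$, and the entries of $\tilde A$ lie in $[-1,1]$. Cut this interval into $L=\lfloor2k^2M\rfloor+1$ equal parts, and sort the matrices into $L^{k^2}$ classes according to the part in which each entry of $\tilde A$ lies. It is enough to prove (\ref{goal}) for the largest class, which inherits the hypotheses. So we may assume that
\begin{equation}\label{close}
\norm{\tilde B-\tilde D}<\dfrac1{k^2M}\quad\text{for all $B,D\in\A$.}
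\end{equation}

Next we pass from products to ratios. Let $r(X)$ and $\ell(X)$ count the pairs $(A,B)\in\A^2$ with $AB^{-1}=X$ and with $A^{-1}B=X$, respectively. The equations $AB^{-1}=CD^{-1}$ and $C^{-1}A=D^{-1}B$ have the same solutions in $\A^4$, which gives Tao's identity $\sum_X r(X)^2=\sum_X\ell(X)^2$. Since $CA=DB$ is equivalent to $AB^{-1}=C^{-1}D$, two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{energy}
\dfrac{\size{\A}^4}{\size{\A\A}}\leq\size{\{(A,B,C,D)\in\A^4:CA=DB\}}=\sum_Xr(X)\ell(X)\leq\sum_Xr(X)^2.
\end{equation}

We bound the last sum with two lemmata. The first is a strict form, in our norm, of the mediant inequality of \cite{SOLWON}.

\begin{lemma}\label{lemmamediant}
Let $A,B,C,D\in\A$, and suppose that $X=AB^{-1}$ and $Y=CD^{-1}$ are distinct. Then $B+D$ is invertible, and $Z=(A+C)(B+D)^{-1}$ satisfies
$$\norm{Z-X}<\norm{Y-X}.$$
\end{lemma}

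\begin{proof}
Put $\lambda=\norm{B}/\norm{D}>0$ and $F=(\tilde B-\tilde D)\tilde D^{-1}$, so that $BD^{-1}=\lambda(I+F)$. For any $k$ by $k$ matrix $U\neq0$, (\ref{close}) gives $\norm{UF}\leq k^2M\norm{U}\norm{\tilde B-\tilde D}<\norm{U}$. Hence, by the triangle inequality,
\begin{equation}\label{expand}
\norm{U(B+D)D^{-1}}=\norm{(1+\lambda)U+\lambda UF}>\norm{U}.
\end{equation}
In particular $U(B+D)\neq0$ for all $U\neq0$, so $B+D$ is invertible. Finally,
$$(Z-X)(B+D)D^{-1}=(C-XD)D^{-1}=Y-X\neq0,$$
so we may take $U=Z-X$ in (\ref{expand}).
\end{proof}

The second lemma says that few ratios have many representations.

\begin{lemma}\label{lemmacount}
Let $t\geq1$, and let $\RR$ be a non-empty set of matrices with $r(X)\geq t$ for all $X\in\RR$. Then
$$\size{\RR}t^2\leq2^{k^2}\size{\A+\A}^2.$$
\end{lemma}

\begin{proof}
If $\size{\RR}=1$, this follows from $t\leq\size{\A}\leq\size{\A+\A}$. Otherwise, for each $X\in\RR$, fix an element $\phi(X)$ of $\RR\setminus\{X\}$ nearest to $X$. There are at least $\size{\RR}t^2$ quadruples $(A,B,C,D)\in\A^4$ with
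$$X:=AB^{-1}\in\RR\quad\text{and}\quad CD^{-1}=\phi(X).$$
It suffices to show that the map
$$(A,B,C,D)\longmapsto\bigl(A+C,\ B+D,\ \sigma(Z-X)\bigr),\qquad Z=(A+C)(B+D)^{-1},$$
is injective on these quadruples.

Suppose that another such quadruple $(A',B',C',D')$, with $X'=A'B'^{-1}$, has the same image, and hence the same $Z$. If $X\neq X'$, then (\ref{sign}), Lemma \ref{lemmamediant} and the choice of $\phi$ give, in turn,
$$\norm{X-X'}\leq\max\bigl(\norm{Z-X},\norm{Z-X'}\bigr)<\max\bigl(\norm{\phi(X)-X},\norm{\phi(X')-X'}\bigr)\leq\norm{X-X'},$$
which is impossible. So $X=X'$, and
$$(\phi(X)-X)D=(A+C)-X(B+D)=(\phi(X)-X)D'.$$
As $\phi(X)-X\neq0$, the matrix $D-D'$ is singular, and (\ref{differences}) forces $D=D'$. Then $C=\phi(X)D=C'$, and the two sums give $A=A'$ and $B=B'$.
\end{proof}

Now list the distinct ratios $AB^{-1}$ as $X_1,\ldots,X_N$, where $r(X_1)\geq\cdots\geq r(X_N)$ and $N\leq\size{\A}^2$. Lemma \ref{lemmacount}, with $\RR=\{X_1,\ldots,X_m\}$ and $t=r(X_m)$, gives
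\begin{equation}\label{rank}
r(X_m)^2\leq\dfrac{2^{k^2}\size{\A+\A}^2}{m}.
\end{equation}
Summing over $m$ and using (\ref{energy}), we obtain
$$\dfrac{\size{\A}^4}{\size{\A\A}}\leq2^{k^2}\size{\A+\A}^2\sum_{m=1}^N\dfrac1m\leq2^{k^2}\size{\A+\A}^2(1+2\log\size{\A}),$$
which proves (\ref{goal}).

\section{Quaternions and complex matrices}\label{sectiongeneral}
For $\size{\A}\geq2$ we have $1+2\log\size{\A}\leq3\lceil\log\size{\A}\rceil$, so each theorem follows from the corresponding inequality (\ref{goal}) by taking cube roots. We obtain that inequality from the usual representations by real matrices. These are injective ring homomorphisms sending $1$ to $I$, so they preserve inverses and the sizes of $\A$, $\A+\A$ and $\A\A$.

Given a set of quaternions, discard $0$ if it is present, and represent each remaining $a$ by the real $4$ by $4$ matrix of the map $x\mapsto ax$. Up to sign, the entries of this matrix are coordinates of $a$, so its norm is at most the modulus $|a|$. Since $|a||a^{-1}|=1$ and non-zero quaternions are invertible, Section \ref{sectionreal} applies with $k=4$ and $M=1$. This proves Theorem \ref{thmquaternion}.

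Represent a complex matrix $S+iT$, with $S$ and $T$ real, by
$$\begin{pmatrix}S&-T\\T&S\end{pmatrix}.$$
This preserves (\ref{differences}) and does not increase the norm of a matrix or of its inverse. Hence Section \ref{sectionreal} applies with $2k$ in place of $k$ and with the same $M$. This proves Theorem \ref{thmmatrix}.

\section{Remarks}
Taking square roots in (\ref{rank}) before summing, and using $\sum_m r(X_m)=\size{\A}^2$, gives
$$\size{\A+\A}^2\size{\A\A^{-1}}\gg_{k,M}\size{\A}^4$$
under the hypotheses of Theorem \ref{thmmatrix}. This is a matrix version of the sum-ratio estimates in \cite{LISHE} and \cite{KONRUD}.

Solymosi and Wong also ask whether sets of invertible matrices satisfying (\ref{differences}) can have $\max(\size{\A+\A},\size{\A\A})\leq\size{\A}^{2-c}$ for a fixed $c>0$. Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} have since constructed arbitrarily large sets of real numbers with this property, and so scalar matrices provide examples.

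The bound $M$ is needed only for Lemma \ref{lemmamediant}, and condition (\ref{differences}) only at the end of the proof of Lemma \ref{lemmacount}. We do not know whether the constant in Theorem \ref{thmmatrix} can be made independent of $M$. As noted in \cite{SOLWON}, the work of Solymosi and Tao \cite{SOLTAO} gives every exponent below $5/4$ with no assumption on condition numbers.

\end{document}
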